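\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\geta}{{\bar\eta}}
\DeclareMathOperator{\Amp}{Amp}
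\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[On the deformation of cones of MKD spaces]{On the deformation of cones of Morrison-Kawamata dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi, Li, Li and Zhou on the generic deformation invariance of cones, Mori chambers and minimal model programs for Morrison-Kawamata dream spaces. The proof starts from the definition and needs none of the structure theory of these spaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

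\section{Introduction}\label{sec: intro}

The ground field is $\bC$ throughout.

Morrison-Kawamata dream spaces were introduced by Choi, Li, Li and Zhou \cite{CLLZ25}. They generalize both Mori dream spaces \cite{HK00} and those Calabi-Yau type varieties for which the cone conjecture and the good minimal model conjecture hold. The main result of \cite{CLLZ25} says that cones of divisors and minimal model programs (MMP) are generically constant in a family of such spaces. We prove this result directly from the definition, which we recall first. The terminology is explained in Section~\ref{sec: pre}.

\begin{definition}[{\cite[Definitions 1.2 and 3.1]{CLLZ25}}]\label{def: MKD}
A normal projective variety $F$ is a Morrison-Kawamata dream space (MKD space) if it has the following properties.
\begin{enumerate}
\item $F$ is $\bQ$-factorial.
\item Each effective $\bR$-divisor $D$ on $F$ has a good minimal model. We denote the canonical model of $D$ by $f_D\colon F\dto Z_D$.
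\item $\Mov(F)=\PsAut(F)\cdot\Pi$ for some rational polyhedral cone $\Pi$.
\item (Local factoriality of canonical models.) Let $P\subset N^1(F)$ be the convex hull of finitely many classes of effective $\bQ$-divisors, and let $D\geq 0$ satisfy $[D]\in P$. Then $[D]$ has a neighborhood $O$ in $P$ such that, whenever $B\geq0$ and $[B]\in O$, we have $f_D=h\circ f_B$ for a morphism $h\colon Z_B\to Z_D$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.10]{CLLZ25}}]\label{thm: main}
Let $f\colon X\to T$ be a fibration whose geometric generic fiber $X_\geta$ is a klt MKD space. Assume that
\[
H^1(X_s,\cO_{X_s})=H^2(X_s,\cO_{X_s})=0
\]
for all $s$ in a Zariski dense subset of $T$. After a generically finite base change, $T$ has a non-empty open subset $T_0$ such that the following hold for every open subset $U\subset T_0$ and every closed point $t\in U$.
\begin{enumerate}
\item The restriction map $N^1(X_U/U)\to N^1(X_t)$ is an isomorphism. Under this map,
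\[
\Nef(X_U/U)\simeq\Nef(X_t),\quad \Eff(X_U/U)\simeq\Eff(X_t),\quad \Mov(X_U/U)\simeq\Mov(X_t),
\]
and the Mori chamber decompositions of the two movable cones agree.
\item If $[\cD]\in\Eff(X_U/U)$, then every sequence of $\cD$-MMP$/U$ restricts to a sequence of $\cD|_{X_t}$-MMP of the same type.
\item If $[D]\in\Eff(X_t)$, then there is an effective $\bR$-divisor $\cD$ on $X_U$ with $[\cD|_{X_t}]=[D]$, and every sequence of $D$-MMP is the restriction of a sequence of $\cD$-MMP$/U$ of the same type.
\end{enumerate}
\end{theorem}

Statements of this kind have a long history for Fano type and Calabi-Yau varieties (cf. \cite{Wis91, dFH11, HX15, FHS25, CLZ25}, and more recently \cite[\S 2.7]{Xu26}). For MKD spaces, the only proof that we know of is the original one. It passes through a relative theory of MKD fiber spaces, which comprises Shokurov polytopes, fundamental domains for the nef and effective cones, stability under birational contractions, termination of the MMP with scaling, and a cone theorem for the generic nef cone \cite[Theorems 1.4--1.9 and 1.13]{CLLZ25}. It also uses the results of \cite{CLZ25} on N\'eron-Severi spaces in families. This theory has its own interest (see \cite{LZh26} for further developments), and we neither use it nor reprove it. Three short arguments take its place.

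\begin{enumerate}[label=(\alph*)]
\item Local factoriality means that if the semi-ample cone of a small modification comes close to a class, then it contains that class. By an elementary lemma on polytopes, finitely many globally generated line bundles on small modifications then account for all of $\Pi$ (Proposition~\ref{prop: finite}).
\item The effective and movable cones of $X_t$ are determined together. We move from an ample class in the direction of an effective divisor $E$ on $X_t$ until we leave $\Mov(X_\geta)$. A fixed part then appears on $X_\geta$, and its specialization is forced to lie in $E$ (Proposition~\ref{prop: eff mov}).
\item The relative ample cone is open and closed in the ample cone of the geometric generic fiber, so the two are equal (Proposition~\ref{prop: ample}).
\end{enumerate}
These identify the rational contractions of $X_U/U$ with those of $X_t$. The assertions on the MMP follow formally, and no MMP has to be constructed or shown to terminate.

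We remark that several ingredients are borrowed. The idea of spreading out a polyhedral cone together with finitely many generators of the group is taken from \cite{CLLZ25} (cf. \cite{LZ25}). It rests on a theorem of Looijenga \cite{Loo14}, and we include a proof of the part that we need. The comparison of volumes in (b) is adapted from \cite[Theorem 4.2]{FHS25} and \cite{CLLZ25}. The induction over the boundary of a small polytope in (a) goes back to \cite{Sho96} and \cite[Lemma 7.1]{BCHM10}, and the description of rational contractions by cones is that of \cite{HK00}.

The proof also gives the following boundedness statement. It contains the criterion of \cite[\S 6.2]{CLLZ25}, which is applied there to rationally connected Calabi-Yau varieties.

\begin{corollary}\label{cor: bdd}
Under the assumptions of Theorem~\ref{thm: main}, there is a non-empty open subset $T_0\subset T$ such that the targets of all rational contractions of the fibers $X_t$, $t\in T_0$, form a bounded family.
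\end{corollary}

The paper is organized as follows. Section~\ref{sec: pre} fixes the terminology and proves one lemma on rational contractions and two on convex sets. In Section~\ref{sec: models}, we extract finitely many models from an MKD space and spread them out over the base. Theorem~\ref{thm: main} and Corollary~\ref{cor: bdd} are proved in Section~\ref{sec: deformation}.

\section{Preliminaries}\label{sec: pre}

\subsection{Notation and terminology}

Varieties are normal and quasi-projective, and $X/T$ denotes a projective morphism. We also use varieties over $\overline{\bC(T)}$. This field is abstractly isomorphic to $\bC$, so results on complex varieties apply to them.

A \emph{contraction}, or \emph{fibration}, is a surjective projective morphism with connected fibers. A birational map between varieties projective over $T$ is a \emph{birational contraction} if its inverse contracts no divisor, and it is \emph{small} if it is an isomorphism in codimension $1$. A small map between $\bQ$-factorial varieties is called an SQM, and $\PsAut(X)$ is the group of small self-maps of $X$. A small projective morphism onto a $\bQ$-factorial variety is an isomorphism \cite[Corollary 2.63]{KM98}.

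We write $\Cl(X/T)$ for the class group of $X$ modulo pullbacks of Cartier divisors on $T$, and $N^1(X/T)$ for the space of $\bR$-Cartier divisors modulo numerical equivalence over $T$. The latter contains the open ample cone $\Amp(X/T)$ and its closure $\Nef(X/T)$. It also contains the convex cone $\Eff(X/T)$ generated by effective Cartier divisors, and the convex cone $\Mov(X/T)$ generated by Cartier divisors whose relative base locus has codimension at least $2$. These two cones need not be closed.

On a projective variety of dimension $n$, the volume is a continuous function on $N^1$. It is positive exactly on big classes, equals $\alpha^n$ on a nef class $\alpha$, and does not decrease when an effective class is added \cite[\S 2.2]{Laz04}. An SQM identifies the spaces $N^1$ and preserves $\Eff$, $\Mov$ and volumes.

\subsection{Rational contractions and minimal models}\label{subsec: mm}

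Let $q$ be a projective birational morphism. The negativity lemma says that an $\bR$-Cartier divisor $G$ is effective if $-G$ is $q$-nef and $q_*G\geq0$ (\cite[Lemma 3.39]{KM98}, \cite[Lemma 3.6.2]{BCHM10}).

A \emph{rational contraction} $\psi\colon X\dto Z/T$ is a birational contraction followed by a contraction. Two of them are identified if they differ by an isomorphism of the targets. For an $\bR$-Cartier divisor $A$ on $Z$, we define $\psi^*A$ by pulling $A$ back to the domain of $\psi$ and taking the closure. If $X$ is $\bQ$-factorial, this respects numerical equivalence by the negativity lemma, and we set
\[
\cA(\psi)\coloneqq\psi^*\Amp(Z/T)\subset\Mov(X/T),\qquad \cN(\psi)\coloneqq\psi^*\Nef(Z/T).
\]
The \emph{Mori chambers} of $X/T$ are the cones $\cN(\phi)\cap\Eff(X/T)$, where $\phi$ is an SQM of $X/T$.

\begin{lemma}[{cf. \cite[Lemma 1.7]{HK00}}]\label{lem: factor}
Let $X$ be $\bQ$-factorial, and let $\psi_i\colon X\dto Z_i/T$, $i=1,2$, be rational contractions. Then $\psi_2=h\circ\psi_1$ for a morphism $h$ if and only if $\cN(\psi_1)$ meets $\cA(\psi_2)$. In particular, if $\cA(\psi_1)$ meets $\cA(\psi_2)$, then $\psi_1=\psi_2$.
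\end{lemma}
\begin{proof}
The ``only if'' part is clear. Suppose that $\psi_1^*A_1\equiv\psi_2^*A_2$, with $A_1$ nef and $A_2$ ample over $T$. Write $\psi_i=c_i\circ\theta_i$, where $\theta_i\colon X\dto X_i$ is a birational contraction and $c_i$ is a contraction. Take a common resolution $p\colon \tilde X\to X$, $q_i\colon\tilde X\to X_i$, and set $B_i=q_i^*c_i^*A_i$.

As $p_*B_i=\psi_i^*A_i$, we have $B_2-B_1\equiv E$ for a $p$-exceptional divisor $E$. It is also exceptional for $q_1$ and $q_2$. Since $E$ is $q_1$-nef and $-E$ is $q_2$-nef, the negativity lemma gives $E=0$. Hence $c_2q_2$ contracts every curve that $c_1q_1$ contracts, and the rigidity lemma \cite[Lemma 1.15]{Deb01} gives $h$.
\end{proof}

Let $D$ be an $\bR$-divisor on a $\bQ$-factorial projective variety $F$. A \emph{good minimal model} of $D$ is a birational contraction $\theta\colon F\dto F'$ with the following properties: $F'$ is $\bQ$-factorial, $\theta_*D$ is semi-ample, and on a common resolution $p\colon\tilde F\to F$, $q\colon \tilde F\to F'$, the divisor $p^*D-q^*\theta_*D$ is effective and its support contains all divisors contracted by $\theta$. The \emph{canonical model} $f_D$ is $\theta$ followed by the contraction defined by $\theta_*D$ (see \cite[Lemma 3.6.6]{BCHM10}).

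A \emph{sequence of $D$-MMP$/T$} is a sequence of birational contractions $X=X_0\dto X_1\dto\cdots$ over $T$, on which the strict transforms $D_i$ of $D$ are $\bR$-Cartier, of the following form. At each step there is a birational morphism $h\colon X_i\to Z/T$ such that $\rho(X_i/Z)=1$ and $-D_i$ is $h$-ample. Either $h$ contracts a divisor and $X_{i+1}=Z$ (a divisorial contraction), or $h$ is small and there is a small morphism $X_{i+1}\to Z$ for which $D_{i+1}$ is relatively ample (a flip). As in \cite[\S 6.1]{CLLZ25}, once $D_i$ is semi-ample over $T$, the contraction that it defines may be added as a last step. Two sequences have the \emph{same type} if their corresponding steps are of the same kind and their corresponding morphisms are simultaneously small, divisorial, or of fiber type.

\subsection{Polytopes and convex cones}

The first lemma replaces the theory of Shokurov polytopes. No rationality is assumed or asserted in it.

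\begin{lemma}\label{lem: polytope}
Let $P$ be a polytope covered by convex sets $C_\lambda$. Suppose that each $x\in P$ has a neighborhood $O$ in $P$ such that every $C_\lambda$ which meets $O$ contains $x$. Then $P$ is a finite union of polytopes, each contained in some $C_\lambda$.
\end{lemma}
\begin{proof}
The hypothesis passes to polytopes contained in $P$. We use induction on $\dim P$, the case of a point being clear. Given $x\in P$, let $Q\subset O$ be the intersection of $P$ with a small cube centered at $x$. By induction, the relative boundary of $Q$ is a finite union of non-empty polytopes $R_j\subset C_{\lambda_j}$. Each $C_{\lambda_j}$ meets $O$, so it contains $x$ and hence $\Conv(x,R_j)$. The union of the polytopes $\Conv(x,R_j)$ is $Q$. By compactness, finitely many such $Q$ cover $P$.
\end{proof}

The second lemma is due to Looijenga \cite[Proposition-Definition 4.1 and Corollary 4.15]{Loo14}. The proof below uses a Dirichlet domain, as his does. Finiteness comes from Dickson's lemma, which says that any subset of $\bN^r$ has finitely many minimal elements for the componentwise order.

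\begin{lemma}\label{lem: Looijenga}
Let $V$ be a real vector space with a lattice $V_\bZ$. Let $\Gamma\subset\GL(V_\bZ)$ be a subgroup and $\Pi\subset V$ a rational polyhedral cone. Suppose that $\cM=\Gamma\cdot\Pi$ is convex with non-empty interior, and that $\overline\cM$ contains no line. Then $\Gamma$ is finitely generated, and $\cM$ contains every rational point of $\overline\cM$.
\end{lemma}
\begin{proof}
As $\Gamma$ is countable, there is a linear form $\xi$ which is positive on $\overline\cM\setminus\{0\}$ and satisfies $\xi\circ\gamma\neq\xi$ for all $\gamma\neq1$. The set $\xi(\overline\cM\cap V_\bZ)$ has finitely many elements in each bounded interval, so it is ordered like $\bN$. Let $Q\subset\overline\cM$ be a cone generated by lattice points $v_1,\dots,v_r$. Dickson's lemma, applied to the vectors $(\xi(\gamma v_1),\dots,\xi(\gamma v_r))$, gives a finite set $\Gamma_Q\subset\Gamma$ such that
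\begin{equation}\label{eq: Dickson}
\inf_{\gamma\in\Gamma}\xi(\gamma x)=\min_{\gamma\in\Gamma_Q}\xi(\gamma x)\quad\text{for all }x\in Q.
\end{equation}
Consider the closed convex cone
\[
\Delta\coloneqq\{x\in\overline\cM\mid \xi(\gamma x)\geq\xi(x)\text{ for all }\gamma\in\Gamma\}.
\]
If $x$ and $\gamma x$ lie in $\Delta$, then the form $\xi\circ\gamma-\xi$, which is non-negative on $\Delta$, vanishes at $x$. Thus
\begin{equation}\label{eq: free}
x\in\Int\Delta\ \text{ and }\ \gamma x\in\Delta\quad\Longrightarrow\quad\gamma=1.
\end{equation}

By \eqref{eq: Dickson} for $Q=\Pi$, the cones $\Pi\cap\gamma^{-1}\Delta$ with $\gamma\in\Gamma_\Pi$ are polyhedral and cover $\Pi$. Hence $\Delta'\coloneqq\Delta\cap(\Gamma_\Pi\cdot\Pi)$ is a finite union of polyhedral cones with $\Gamma\cdot\Delta'=\cM$. In particular, $\Delta$ has non-empty interior. This interior lies in $\Int\overline\cM\subset\cM$, and therefore in $\Delta'$ by \eqref{eq: free}. So $\Delta=\Delta'$ is a polyhedral cone contained in $\cM$.

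Let $y$ be a relative interior point of a facet of $\Delta$. Any non-zero linear form which is non-negative on $\Delta$ and vanishes at $y$ defines this facet. If $y$ lies on the boundary of $\overline\cM$, we can take a form which is non-negative on $\overline\cM$. Otherwise, \eqref{eq: Dickson} for a cone $Q$ with $y\in\Int Q$ shows that finitely many of the inequalities $\xi\circ\gamma\geq\xi$, $\gamma\ne1$, define $\Delta$ near $y$. One of them must be an equality at $y$, so it defines the facet. Consequently, there is a finite set $\Sigma\subset\Gamma$ such that
\[
\Delta=\{x\in\overline\cM\mid \xi(\sigma x)\geq\xi(x)\text{ for all }\sigma\in\Sigma\}.
\]
For a lattice point of $\overline\cM$, the form $\xi$ attains a minimum on its orbit under $\langle\Sigma\rangle$, and the minimizing point lies in $\Delta\subset\cM$. This proves the second assertion. Apply this to $\gamma x$, where $x\in\Int\Delta$ is a lattice point. Then \eqref{eq: free} gives $\gamma\in\langle\Sigma\rangle$.
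\end{proof}

\section{Models of Morrison-Kawamata dream spaces}\label{sec: models}

\subsection{Finiteness of models}

In this subsection, $F$ is an MKD space and $\Pi$ is as in Definition~\ref{def: MKD}.

\begin{lemma}\label{lem: Zariski}
Let $D$ be an effective $\bR$-divisor on $F$, with a good minimal model $\theta$. Then $[D]=\alpha+[N]$, where $\alpha\in\cA(f_D)$ and $N$ is effective and $\theta$-exceptional. If $[D]$ lies in the closure of $\Mov(F)$, then $\theta$ is an SQM and $[D]\in\cA(f_D)\subset\Mov(F)$.
\end{lemma}
\begin{proof}
For an $\bR$-divisor $B$, set $N(B)=B-\theta^*\theta_*B$. This divisor is $\theta$-exceptional. By the negativity lemma it vanishes when $B\equiv0$, so it is a linear function of $[B]$. By the definition of $\theta$, the divisor $N=N(D)$ has a positive coefficient along each divisor contracted by $\theta$, and $\alpha=[\theta^*\theta_*D]$ lies in $\cA(f_D)$.

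We have $N(B)\leq B$ whenever $B\geq0$. Hence $N(B)\leq0$ on $\Mov(F)$, and so on its closure. If $[D]$ lies in this closure, then $N=0$ and $\theta$ contracts no divisor.
\end{proof}

\begin{proposition}\label{prop: finite}
There are SQMs $\phi_i\colon F\dto F_i$, $1\leq i\leq m$, and finite sets $\cL_i$ of globally generated line bundles on $F_i$ such that
\[
\Pi\subset\bigcup_{i=1}^m\phi_i^*\Cone(\cL_i).
\]
\end{proposition}
\begin{proof}
Write $\Pi=\Cone(P)$, where $P$ is the convex hull of finitely many classes of effective $\bQ$-divisors. For an SQM $\phi\colon F\dto F'$, let $C_\phi$ be the convex cone generated by the classes $\phi^*L$, with $L$ globally generated on $F'$. By Lemma~\ref{lem: Zariski}, these cones cover $P$.

Let $D\geq0$ with $[D]\in P$, and let $O$ be as in Definition~\ref{def: MKD}~(4). Suppose that $O\cap C_\phi$ contains a class $[B]$, where $B\geq0$. Then $[B]\in\cA(c\circ\phi)$ for a contraction $c$ of $F'$. We also have $[B]\in\cA(f_B)$, so $f_B=c\circ\phi$ by Lemma~\ref{lem: factor}. Thus $f_D=h\circ c\circ\phi$ for a morphism $h$, and $[D]\in\cA(f_D)\subset C_\phi$.

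By Lemma~\ref{lem: polytope}, $P$ is a finite union of polytopes, each contained in some $C_\phi$. Finitely many of the generators of $C_\phi$ suffice to express the vertices of such a polytope.
\end{proof}

\subsection{Spreading out the models}\label{subsec: spread}

From now on, $f\colon X\to T$ is as in Theorem~\ref{thm: main}. Set $F=X_\geta$ and $n=\dim F$. We assume that $n\geq1$, as the case $n=0$ is trivial.

By a \emph{family}, we mean a flat projective morphism to $T$ whose geometric fibers are normal and integral. Intersection numbers of line bundles are constant on the fibers of a family. An open subset of a family is \emph{large} if its complement has codimension at least $2$ in every fiber. A birational map of families is \emph{fiberwise small} if it restricts to an isomorphism between large open subsets. Such maps are closed under compositions and inverses.

We choose the following data over $\geta$.
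\begin{itemize}
\item A resolution $W_\geta\to F$. By generic flatness and semicontinuity, $H^1(F,\cO_F)=H^2(F,\cO_F)=0$. The same holds for $W_\geta$, because klt singularities are rational \cite[Theorem 5.22]{KM98}. In particular, $\Pic(W_\geta)$ and its quotient $\Cl(F)$ are finitely generated.
\item Finitely many $g_k\in\PsAut(F)$ which generate the image of $\PsAut(F)$ in $\GL(N^1(F))$. They exist by Lemma~\ref{lem: Looijenga}, applied to $\Mov(F)$ and the lattice $\Cl(F)/{\equiv}$.
\item The maps $\phi_i\colon F\dto F_i$ and the sets $\cL_i$ of Proposition~\ref{prop: finite}. We may assume that $\phi_1$ is the identity and that $\cL_1$ consists of a very ample line bundle.
\item Finitely many line bundles which span $\Cl(W_\geta)_\bQ$ and the spaces $\Cl(F_i)_\bQ$.
\end{itemize}

These data are defined over a finite extension of $\bC(T)$. We make the corresponding base change, spread them out, and write $Y_i/T$ for the model of $F_i$, with $Y_1=X$. By the usual results on generic properties \cite[\S\S 8, 9]{EGA}, we can shrink $T$ so that the following hold.
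\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $T$ is smooth and each $Y_i$ is a family. The maps $g_k\colon X\dto X$ and $\phi_i\colon X\dto Y_i$ are fiberwise small. The members of $\cL_i$ are globally generated over $T$.
\item\label{S2} For $J\subset\cL_i$, let $c_{i,J}\colon Y_i\to Z_{i,J}$ be the contraction over $T$ defined by $\bigotimes_{L\in J}L$. Then $Z_{i,J}$ is a family, and $c_{i,J}$ is an isomorphism if it is one over $\geta$.
\item\label{S3} $W$ is a smooth family whose fibers have the Hodge numbers of $W_\geta$. Each $Y_i$ has a large open subset which is isomorphic over $T$ to an open subset of $W$.
\item\label{S4} The map $\Pic(Y)_\bQ\to\Cl(Y_\geta)_\bQ$ is surjective for $Y=W,Y_1,\dots,Y_m$.
\end{enumerate}
The base will not be changed again: we prove Theorem~\ref{thm: main} with $T_0=T$.

\begin{definition}
A \emph{standard map} is a rational contraction
\[
\psi=c\circ\phi\colon X\dto Y\to Z,
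\]
where $c=c_{i,J}$ and $\phi=\phi_i\circ g$, with $g$ in the group generated by the $g_k$.
\end{definition}

The identity of $X$ is a standard map. To treat all cases at once, we let $b$ denote a non-empty open subset $U\subset T$, a closed point $t\in T$, or $\geta$. A subscript $b$ denotes base change to $b$. For a standard map, $X_b$, $Y_b$ and $Z_b$ are normal varieties, $\phi_b$ is small, and $c_b$ is surjective with connected fibers. Hence $\psi_b\coloneqq c_b\circ\phi_b$ is a rational contraction of $X_b/b$. By dimensions, it is birational if and only if $\psi$ is.

\section{Deformation of cones and minimal model programs}\label{sec: deformation}

\subsection{Deformation of N\'eron-Severi spaces}

The following lemma is a variant of results in \cite[\S 12]{KM92} and \cite[Theorems 1.3 and 1.4]{CLZ25}.

\begin{lemma}\label{lem: NS}
Let $Y=Y_i$. For every $b$, the variety $Y_b$ is $\bQ$-factorial, $\Cl(Y_b/b)_\bR=N^1(Y_b/b)$, and the restriction map $N^1(Y/T)\to N^1(Y_b/b)$ is an isomorphism.
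\end{lemma}
\begin{proof}
Let $H$ be ample on an $n$-dimensional projective variety. By the Hodge index theorem \cite[Theorem 9.6.3]{Kle05}, a line bundle $L$ is numerically trivial if and only if $L\cdot H^{n-1}=L^2\cdot H^{n-2}=0$, the second number being omitted for $n=1$. So a line bundle on $Y$ or $W$ which is numerically trivial on one geometric fiber is so on all of them. Thus the restriction maps on $N^1$ are well defined and injective, both for $Y$ and for $W$. It remains to prove that
\begin{enumerate}[label=(\roman*)]
\item $\Pic(Y)_\bQ\to\Cl(Y_b/b)_\bQ$ is surjective, and
\item numerically trivial elements of $\Cl(Y_b/b)_\bQ$ are zero.
\end{enumerate}
For $b=\geta$ or $t$, a resolution of $Y_b$ is birational to $W_b$, so it has $H^1(\cO)=0$. This gives (ii). For $b=\geta$, (i) is \ref{S4}.

Let $b=U$. If a divisor on $Y_U$ is principal on $Y_\geta$, then taking a norm shows that a multiple of it is linearly equivalent to a vertical divisor. Vertical divisors are pullbacks from the smooth variety $U$, because $Y_U\to U$ is flat with integral fibers. Hence $\Cl(Y_U/U)_\bQ\to\Cl(Y_\geta)_\bQ$ is injective, and both (i) and (ii) follow from the case $b=\geta$. In particular, $Y$ is $\bQ$-factorial.

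Finally, we prove (i) for $b=t$. As $H^1(\cO)=H^2(\cO)=0$, the exponential sequence shows that $\Pic_\bQ=N^1_\bQ$ has dimension $h^{1,1}$, on $W_t$ as well as on $W_\geta$. By \ref{S4}, $N^1(W/T)\simeq N^1(W_\geta)$. So the injection $N^1(W/T)\to N^1(W_t)$ is bijective, and $\Pic(W)_\bQ\to\Pic(W_t)_\bQ$ is surjective. Let $Y^0\subset Y$ be the large open subset in \ref{S3}. Then $\Cl(Y_t)_\bQ=\Pic(Y^0_t)_\bQ$ is a quotient of $\Pic(W_t)_\bQ$, so it is spanned by restrictions of line bundles on $Y^0$. Each of these line bundles has a power which extends to $Y$, since $Y$ is $\bQ$-factorial.
\end{proof}

We identify all the spaces $N^1(X_b/b)$, with their rational structures, with one space $V$. For a standard map $\psi=c\circ\phi$, the pullbacks $\phi^*$ and $\psi^*$ commute with restriction to $b$, because $\phi$ is fiberwise small. In particular, $\cA(\psi)\subset\cA(\psi_b)$. Set
\[
\cM\coloneqq\Mov(X_\geta)\subset V,\qquad \cE\coloneqq\Eff(X_\geta)\subset V.
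\]
A combination of all members of $J\subset\cL_i$ with positive coefficients is the pullback of a class on $Z_{i,J}$ which is ample over $T$. Therefore Proposition~\ref{prop: finite} and the choice of the $g_k$ give
\begin{equation}\label{eq: cover}
\cM=\bigcup_{\psi\text{ standard}}\cA(\psi).
\end{equation}

\subsection{Deformation of effective cones and movable cones}

\begin{proposition}\label{prop: eff mov}
For every $b$, we have $\Mov(X_b/b)=\cM$ and $\Eff(X_b/b)=\cE$.
\end{proposition}
\begin{proof}
\noindent Step 1. By \eqref{eq: cover}, we have $\cM\subset\Mov(X_b/b)$. By \ref{S4}, an effective divisor on $X_\geta$ has a multiple in $|L_\geta|$ for some line bundle $L$ on $X$. Then $f_*L\neq0$, and $H^0(X_t,L_t)\neq0$ for all $t$ by semicontinuity. Thus $\cE\subset\Eff(X_b/b)$. For $b=U$, the opposite inclusions follow by restricting divisors to $X_\geta$. It remains to treat $b=t$.

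Let $\vol_t$ and $\vol_\geta$ be the volume functions of $X_t$ and $X_\geta$ on $V$. By \eqref{eq: cover}, a class in $\cM$ becomes nef over $T$ on a fiberwise small modification $Y$ of $X$. Both of its volumes are then equal to its top self-intersection number on a fiber of $Y$. Hence
\begin{equation}\label{eq: vol}
\vol_t=\vol_\geta\quad\text{on }\cM.
\end{equation}

\medskip

\noindent Step 2. Let $E$ be an effective $\bQ$-divisor on $X_t$ with $[E]\notin\cM$. We claim that there is a non-zero effective $\bR$-divisor on $X_t$ whose class lies in $\cE$ and which is contained in every effective $E'\equiv E$.

Let $H$ be an ample$/T$ divisor on $X$, and set $\delta_r=[H]+r[E]\in V$. We have $[H]\in\Int\cM$, while $[E]\notin\overline\cM$ by Lemma~\ref{lem: Looijenga}. So there is $r_0>0$ such that $\delta_r\in\cM$ for $0\leq r<r_0$ and $\delta_r\notin\cM$ for $r>r_0$. By \eqref{eq: vol},
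\[
\vol_\geta(\delta_r)=\vol_t(\delta_r)\geq\vol_t([H])>0\quad\text{for }0\leq r<r_0.
\]
By continuity, we can fix $r>r_0$ such that $\delta_r$ is big on $X_\geta$.

Apply Lemma~\ref{lem: Zariski} to an effective divisor $D$ on $X_\geta$ of class $\delta_r$. We get $\delta_r=\alpha+\nu$, where $\alpha\in\cA(f_D)\subset\cM$ and $\nu\in\cE$ is the class of a divisor contracted by the birational map $f_D$. As $\delta_r\notin\cM$, we have $\nu\neq0$. Choose a standard map $\psi=c\circ\phi\colon X\dto Y\to Z$ with $\alpha\in\cA(\psi)$, say $\alpha=\psi^*A$ with $A$ ample over $T$. Then $\psi_\geta=f_D$ by Lemma~\ref{lem: factor}. Hence $c$ is birational and
\[
(c^*A)^{n-1}\cdot\phi_*\nu=0
\]
on $Y_\geta$, and therefore also on $Y_t$.

By Step 1, there is an effective $\bR$-divisor $N\neq0$ on $X_t$ of class $\nu$. The last equality says that $\phi_{t*}N$ is $c_t$-exceptional. If $G$ is an effective $\bR$-divisor on $X_t$ of class $\delta_r$, then $\phi_{t*}(G-N)\equiv c_t^*A_t$ is numerically trivial over $Z_t$ and has effective pushforward. So $G\geq N$ by the negativity lemma. Take $G=H'+rE'$, where $H'\equiv H_t$ is an effective $\bQ$-divisor having no common component with $N$. We obtain $E'\geq N/r$, which proves the claim.

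\medskip

\noindent Step 3. A movable divisor on $X_t$ has no fixed component, so its class lies in $\cM$ by Step 2. Let $E$ be a prime divisor on $X_t$. Either $[E]\in\cM\subset\cE$, or the divisor given by Step 2 is a positive multiple of $E$, and again $[E]\in\cE$.
\end{proof}

\subsection{Deformation of nef cones}

\begin{proposition}\label{prop: ample}
For every standard map $\psi=c\circ\phi\colon X\dto Y\to Z$ and every $b$, we have $\cA(\phi_b)=\cA(\phi)$ and $\cA(\psi_b)=\cA(\psi)$.
\end{proposition}
\begin{proof}
\noindent Step 1. Ampleness is an open condition on the base, so $\cA(\phi)\subset\cA(\phi_b)\subset\cA(\phi_\geta)$. These are non-empty open convex subsets of $V$. By connectedness, it suffices to show that $\cA(\phi)$ is closed in $\cA(\phi_\geta)$.

Let $\alpha\in\cN(\phi)\cap\cA(\phi_\geta)$. By \eqref{eq: cover}, $\alpha\in\cA(\psi')$ for a standard map $\psi'=c'\circ\phi'$. Lemma~\ref{lem: factor} gives $\psi'_\geta=\phi_\geta$, and also $\psi'=h\circ\phi$ for a morphism $h$. The first equality shows that $c'_\geta$ is a small morphism onto a $\bQ$-factorial variety, hence an isomorphism. By \ref{S2}, $c'$ is an isomorphism. Then $h$ is a small morphism onto a $\bQ$-factorial variety, so it too is an isomorphism. Thus $\alpha\in\cA(\phi)$.

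\medskip

\noindent Step 2. Let $\beta\in\cA(\psi_b)$, and fix $\alpha\in\cA(\psi)$. By Proposition~\ref{prop: eff mov} and \eqref{eq: cover}, $\beta\in\cA(\psi')$ for a standard map $\psi'$. For $k\gg0$, the three classes
\[
\beta,\qquad k\alpha-\beta,\qquad k\beta-\alpha
\]
lie in $\cA(\psi_b)\subset\cN(\phi_b)$, and $\cN(\phi_b)=\cN(\phi)$ by Step 1. For the first class, this gives $\psi'=h\circ\phi$ with $h$ a contraction, by Lemma~\ref{lem: factor}. For the other two, it shows that $h$ and $c$ contract the same curves. Hence $\psi'=\psi$ and $\beta\in\cA(\psi)$.
\end{proof}

\subsection{Deformation of rational contractions and minimal model programs}

The next proposition shows that every notion in the definition of an MMP can be read off from the cones that we have identified.

\begin{proposition}\label{prop: contractions}
For every $b$, the map $\psi\mapsto\psi_b$ is a bijection from standard maps to rational contractions of $X_b/b$. Moreover, the following hold for standard maps $\psi\colon X\dto Z$ and $\psi'\colon X\dto Z'$.
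\begin{enumerate}
\item The restriction map $N^1(Z/T)\to N^1(Z_b/b)$ is an isomorphism which identifies the ample cones and the nef cones.
\item Suppose that $\psi$ is birational. Then there is a subspace $K_\psi\subset V$, independent of $b$, such that $\psi_{b*}$ identifies $V/K_\psi$ with $\Cl(Z_b/b)_\bR$. The map $\psi^*$ embeds $N^1(Z/T)$ in $V/K_\psi$ as the subspace of $\bR$-Cartier classes.
\item The map $\psi'_b$ factors through $\psi_b$ by a morphism if and only if $\psi'=h\circ\psi$ for a morphism $h\colon Z\to Z'$. In this case $\psi'_b=h_b\circ\psi_b$, and the cone of $h_b$-ample classes and the number $\rho(Z_b/Z'_b)$ are independent of $b$.
\item If $h$ is as in (3) and $\psi$ is birational, then whether $h_b$ is small, divisorial, or of fiber type is independent of $b$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\chi$ be a rational contraction of $X_b/b$. Then $\cA(\chi)\subset\Mov(X_b/b)=\cM$. By \eqref{eq: cover}, $\cA(\chi)$ meets some $\cA(\psi)=\cA(\psi_b)$, so $\chi=\psi_b$ by Lemma~\ref{lem: factor}. The same lemma shows that $\psi$ is unique.

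\medskip

Write $\psi=c\circ\phi\colon X\dto Y\to Z$. The maps $\psi_b^*=\phi_b^*c_b^*$ are injective on $N^1$, and the ample cones are open and non-empty. Hence (1) follows from Proposition~\ref{prop: ample}.

\medskip

For (2), we have $V=\Cl(X_b/b)_\bR$ by Lemma~\ref{lem: NS}. The map $\psi_{b*}$ is surjective, and its kernel is spanned by the classes of the prime divisors contracted by $\psi_b$. Let $A$ be ample on $Z/T$. For a prime divisor $E$ on $Y_b$, the number $(c^*A)^{n-1}\cdot E$, computed on a fiber, is non-negative. It is zero exactly when $E$ is $c_b$-exceptional or, for $b=U$, vertical. Vertical divisors have class zero. By Proposition~\ref{prop: eff mov}, the kernel is therefore
\[
K_\psi=\operatorname{Span}\{\nu\in\cE\mid (c^*A)^{n-1}\cdot\phi_*\nu=0\},
\]
which does not involve $b$. The last assertion follows from (1), since $\psi_{b*}\psi_b^*$ is the identity on $\bR$-Cartier divisors.

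\medskip

For (3), the criterion of Lemma~\ref{lem: factor} is independent of $b$ by (1). The equality $\psi'=h\circ\psi$ holds on a large open subset of $X$, so it restricts to $b$. Let $A'$ be ample on $Z'/T$. A class $\beta$ is $h_b$-ample if and only if $\beta+kh^*A'$ is ample over $b$ for $k\gg0$. By (1), the cone of such classes is independent of $b$. So is its closure, the cone of $h_b$-nef classes. The largest linear subspace of this closure has codimension $\rho(Z_b/Z'_b)$.

\medskip

For (4), $h_b$ is of fiber type if and only if $\dim Z'<\dim Z$. Otherwise, $h_b$ is birational. A prime divisor contracted by $h_b$ is not vertical, since vertical divisors are pullbacks from the base. So it has positive degree on the generic fiber of $Z_b/b$, and its class in $\Cl(Z_b/b)_\bR$ is non-zero. Hence $h_b$ is small if and only if $K_\psi=K_{\psi'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
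Take $T_0=T$ as in Section~\ref{subsec: spread}. The assertions on $N^1$, $\Eff$, $\Mov$ and $\Nef$ are Lemma~\ref{lem: NS}, Proposition~\ref{prop: eff mov}, and Proposition~\ref{prop: ample} for the identity map.

If $\psi_b=c_b\circ\phi_b$ is an SQM, then $c_b$ is an isomorphism. So, by Proposition~\ref{prop: contractions}, the SQMs of $X_b/b$ are exactly the maps $\phi_b$ with $\phi=\phi_i\circ g$. By Propositions~\ref{prop: eff mov} and~\ref{prop: ample}, the Mori chambers of $X_b/b$ are the cones $\cN(\phi)\cap\cE$, whatever $b$ is. They lie in $\cM$ by Lemma~\ref{lem: Zariski}, cover $\cM$ by \eqref{eq: cover}, and have disjoint interiors by Lemma~\ref{lem: factor}. This proves (1).

Let $\delta\in V$ be the class of a divisor on $X_b$. A sequence of MMP for this divisor is a diagram formed by rational contractions of $X_b/b$ and morphisms between their targets. By Proposition~\ref{prop: contractions}, such a diagram is the base change of a unique diagram of standard maps. The conditions imposed on it in Section~\ref{subsec: mm} are independent of $b$:
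\begin{itemize}
\item whether a strict transform of $\delta$ is $\bR$-Cartier, and its class if so, by Proposition~\ref{prop: contractions}~(2);
\item relative ampleness and relative Picard numbers, by Proposition~\ref{prop: contractions}~(3);
\item the types of the morphisms, by Proposition~\ref{prop: contractions}~(4);
\item whether a strict transform of $\delta$ is nef, or is the pullback of an ample class under the last contraction, by Proposition~\ref{prop: contractions}~(1) and~(2).
\end{itemize}
Comparing $b=U$ with $b=t$, we see that restriction is a bijection from sequences of $\delta$-MMP on $X_U/U$ to sequences of $\delta$-MMP on $X_t$, and that it preserves types and termination. This proves (2) and (3), the effective divisor $\cD$ in (3) being supplied by $\Eff(X_U/U)\simeq\Eff(X_t)$.
\end{proof}

\begin{remark}
We add three comments on the statement.
\begin{enumerate}
\item In \cite{CLLZ25}, Mori chambers are indexed by the small maps that arise from an MMP. These also correspond under $\psi\mapsto\psi_b$, together with their nef cones, because $\psi_b$ is small exactly when $K_\psi=0$. So the theorem holds with either convention.
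\item By Proposition~\ref{prop: contractions}~(2), the $\bQ$-factoriality of the target of a birational contraction is independent of $b$. So it makes no difference whether $\bQ$-factoriality is included in the definition of an MMP.
\item The klt assumption was used only to know that $X_\geta$ has rational singularities.
\end{enumerate}
\end{remark}

\subsection{Boundedness of models}

\begin{proof}[Proof of Corollary~\ref{cor: bdd}]
The image of the base constructed in Section~\ref{subsec: spread} contains a non-empty open subset of the original base, so we may work over the new base. By Proposition~\ref{prop: contractions}, the target of any rational contraction of $X_t$ is the fiber over $t$ of one of the finitely many families $Z_{i,J}\to T$.
\end{proof}

\end{document}
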